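\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,amsfonts}

\newtheorem{lem}{Lemma}
\newtheorem{propn}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A Short Proof of Optimal Polynomial Recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be an integer polynomial with no constant term. Lyall and Magyar proved that if a set $A$ has density $\delta$, either in $\{1,\dots,N\}$ or in $\N$, then $A\cap(A+P(n))$ has density greater than $\delta^2-\eps$ for a proportion $c(\eps,P)$ of the relevant $n$. In the infinite case this holds in every long interval. Their $c(\eps,P)$ is doubly exponentially small. We give a short, self-contained proof of both results, based on averaging over a single chain of nested arithmetic progressions. It also yields the better constant $c(\eps,P)=\exp(-\eps^{-C})$.
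\end{abstract}
\maketitle

\setlength{\parskip}{4pt}

\section{Introduction}

\subsection{Background}
In a probability preserving system, a set of measure $\delta>0$ must meet some of its own iterates. Khintchine strengthened this observation of Poincar\'e by showing that the times at which the overlap exceeds $\delta^2-\eps$ have bounded gaps. Mixing systems show that $\delta^2$ is the best possible constant. For sets of integers, with $\delta(\cdot)$ denoting upper density, the polynomial form of Khintchine's theorem reads as follows.

\begin{thmA}[Furstenberg \cite{F}, see {\cite[Corollary B]{LM}}]
If $A\subseteq\N$, $\eps>0$, and $P\in\Z[n]$ vanishes at $0$, then the $n\in\N$ with $\delta(A\cap(A+P(n)))>\delta(A)^2-\eps$ form a set with bounded gaps.
\end{thmA}

Lyall and Magyar \cite{LM} made this quantitative, for both finite and infinite sets. They showed that the proportion of such $n$ is at least\footnote{The constant is printed in the arXiv version of \cite{LM} as $\exp\exp(-C\eps^{-1}\log\eps^{-1})$. The proofs there show that (\ref{old}) is meant.}
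\begin{equation}\label{old}
1/\exp\exp(C\eps^{-1}\log\eps^{-1}).
\end{equation}
Their proof lifts the problem to the curve $(n,n^2,\dots,n^k)$ in $\Z^k$. It combines a minor arc estimate for Weyl sums with a smooth three-term decomposition of the set to obtain a dichotomy between randomness and structure. This is applied at many scales, in the manner of Bourgain \cite{Bo}. The infinite case also needs a bound on the overlaps of certain sheared annuli of frequencies.

A second approach goes back to Kamae and Mend\`es France \cite{KM}; see \cite{BL} for its qualitative theory in higher dimensions. One looks for a probability measure $w$ on $\{1,\dots,M\}$ such that
\begin{equation}\label{vdc}
\sum_{q=1}^M w(q)\cos(2\pi \alpha P(q))\geq-\eps\qquad\text{for all }\alpha\in\R.
\end{equation}
Using the circle method and an average over dilations, Slijep\v{c}evi\'c \cite{S} achieved this for $P(n)=n^2$ with $\log M\ll\eps^{-3}$. Nin\v{c}evi\'c and Slijep\v{c}evi\'c \cite{NS} did so for odd polynomials of degree $k\geq3$ with $\log M\ll\eps^{-k}$. For general polynomials they report the bound $\log\log M\ll\eps^{-k^2}$ from Nin\v{c}evi\'c's thesis. We follow this second approach, with a much simpler construction of $w$.

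\begin{Rem}
For the weaker conclusion that $A-A$ contains a nonzero square, there are simple proofs by Lyall \cite{L} and by Green, Tao and Ziegler \cite{T}. Far stronger bounds than ours are known for that problem. See Fan and Lott \cite{FL}, who use (\ref{vdc}) with signed weights, and the references there.
\end{Rem}

\subsection{Statement of Main Results}
Our argument is the same in every dimension, so we work in $\Z^s$. Throughout, $P=(P_1,\dots,P_s)$ is a tuple of integer polynomials with $P(0)=0$ and maximal degree $k\geq1$. We write $[N]=\{1,\dots,N\}$, and $\delta(A)=\limsup_{N\to\infty}|A\cap[N]^s|/N^s$ for $A\subseteq\N^s$. The sets counted below grow with $\eps$, so we assume that $0<\eps\leq1/2$.

\begin{thm}\label{finite}
There is a constant $C=C(P)$ such that, whenever $A\subseteq[N]^s$ and $1\leq L\leq N^{1/k}$,
\[
\left|\left\{n\in[0,L]\cap\Z\,:\,\frac{|A\cap(A+P(n))|}{N^s}>\left(\frac{|A|}{N^s}\right)^2-\eps\right\}\right|\geq \exp(-\eps^{-C})\,L.
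\]
\end{thm}

In particular, this set contains some $n\geq1$ if $L=N^{1/k}$ and $N>\exp(k\eps^{-C})$.

\begin{thm}\label{infinite}
There is a constant $C=C(k)$ with the following property. For each $A\subseteq\N^s$ one can find $L=L(\eps,P,A)$ such that every interval $I\subseteq\N$ with $|I|\geq L$ satisfies
\[
\left|\left\{n\in I\,:\,\delta(A\cap(A+P(n)))>\delta(A)^2-\eps\right\}\right|\geq \exp(-\eps^{-C})\,|I|.
\]
\end{thm}

Taking $s=1$ gives Theorems 1 and 2 of \cite{LM}, and taking $P(n)=(n,n^2,\dots,n^k)$ gives Theorems 3 and 4 of \cite{LM}. In each case (\ref{old}) is improved to $1/\exp\exp(C\log\eps^{-1})$.

\subsection{An outline of the paper}
Section \ref{pre} contains three standard lemmas, with proofs. In Section \ref{red} we deduce both theorems from Proposition \ref{pos}, which provides one measure $w$ satisfying (\ref{vdc}) for all real polynomials of degree at most $k$ vanishing at $0$. This class is closed under dilation, so an averaging argument of the kind introduced by Varnavides \cite{V} gives many return times.

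Proposition \ref{pos} is proved in Section \ref{proof}, and that proof is the new part of the paper. We follow a polynomial $f$ down a fixed chain of nested progressions, ignoring the monomials that have become negligible modulo $1$. Whenever the mean of $\cos 2\pi f$ on a progression is noticeably negative, the degree of $f$ drops on the next one. This can happen at most $k$ times, so it hardly affects the average over a long chain.

The ingredients have precedents. Averages over multiples of factorials are used in \cite{KM}, averages over chains of dilations in \cite{S,NS}, and pigeonholing over scales in \cite{Bo,LM}. Removing a leading term by passing to subprogressions is a familiar device in equidistribution theory, as in \cite[Section 4]{GT}.

We need no major or minor arcs, complete exponential sums, smooth cutoffs or lifting, and no result from the papers cited. Theorem \ref{finite} rests on Cauchy--Schwarz and the orthogonality of characters. Theorem \ref{infinite} also uses weak compactness of measures and dominated convergence.

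\section{Preliminaries}\label{pre}

We write $e(x)=e^{2\pi ix}$, $\T=\R/\Z$, and $\E_{n\in X}$ for the average over a finite set $X$. The distance from $x$ to the nearest integer is $\|x\|$, so that $|e(x)-e(y)|\leq2\pi\|x-y\|$. For $m\in\Z^s$ we put $|m|=|m_1|+\dots+|m_s|$.

\subsection{Counting differences}

\begin{lem}\label{count}
For every $A\subseteq[N]^s$ there is a nonnegative measure $\sigma$ on $\T^s$, of mass at most $1$, such that for all $m\in\Z^s$
\[
\frac{|A\cap(A+m)|}{N^s}\geq\left(\frac{|A|}{N^s}\right)^2+\int_{\T^s}\cos(2\pi m\cdot\alpha)\,d\sigma(\alpha)-\frac{|m|}{N}.
\]
\end{lem}

\begin{proof}
Let $F(\xi)=N^{-s}\sum_{x\in A}e(x\cdot\xi/N)$ for $\xi\in(\Z/N\Z)^s$. By orthogonality,
\[
\sum_{\xi}|F(\xi)|^2\cos(2\pi m\cdot\xi/N)=N^{-s}\,\bigl|\{(x,y)\in A^2\,:\,x\equiv y+m \bmod N\}\bigr|.
\]
A pair counted on the right has $x=y+m$ unless $y+m\notin[N]^s$, and there are at most $|m|N^{s-1}$ such exceptions. On the left, the term $\xi=0$ equals $(|A|/N^s)^2$. Let $\sigma$ place mass $|F(\xi)|^2$ at $\xi/N$ for each $\xi\neq0$. The case $m=0$ of the identity shows that its total mass is at most $1$.
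\end{proof}

\subsection{A crude Weyl sum estimate}
We need only a weak statement about the leading coefficient, which comes from van der Corput's differencing with a bounded number of shifts.

\begin{lem}\label{weyl}
Let $K\geq2$ and $d,H\geq1$ be integers, and put $R=K^{7^d}$. If $f\in\R[x]$ has leading term $\theta x^d$ and $|\E_{n\in[H]}e(f(n))|\geq1/K$, then $\|r\theta\|\leq R/H$ for some $r\in[R]$.
\end{lem}

\begin{proof}
We may assume $H>R$, as otherwise $r=1$ works. We use induction on $d$. For $d=1$, summing the geometric series gives $\|\theta\|\leq K/(2H)$.

Let $d\geq2$ and $D=8K^2\leq K^5$. Replacing $n$ by $n+h$, where $h\in[D]$, changes the average by at most $2D/H\leq1/(2K)$. Hence, by Cauchy--Schwarz,
\[
\frac2D=\frac1{4K^2}\leq\bigl|\E_{n\in[H]}\E_{h\in[D]}\,e(f(n+h))\bigr|^2\leq\E_{h,h'\in[D]}\E_{n\in[H]}\,e\bigl(f(n+h)-f(n+h')\bigr).
\]
The terms with $h=h'$ contribute $1/D$, so for some $h>h'$ the inner average has modulus at least $1/D$. Its phase has leading term $d(h-h')\theta x^{d-1}$. By induction there is a positive integer $r'\leq R'=D^{7^{d-1}}$ with $\|r'd(h-h')\theta\|\leq R'/H$. We may take $r=r'd(h-h')$, because $dDR'\leq K^{d+5+5\cdot7^{d-1}}\leq R$.
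\end{proof}

The following consequence, due to Weyl \cite{W}, is used only for Theorem \ref{infinite}.

\begin{lem}\label{mean}
For each $f\in\R[x]$, the average $\E_{n\in I}e(f(n))$ over an interval $I\subseteq\Z$ tends to a limit as $|I|\to\infty$, uniformly in the position of $I$.
\end{lem}

\begin{proof}
Let $g$ be the sum of the nonconstant terms of $f$ with irrational coefficients. Then $e(f-g)$ has some period $p$ on $\Z$, which settles the case $g=0$. Otherwise let $\theta x^d$ be the leading term of $g$, and split $I$ into residue classes $a+p[H]$, each with $H\geq\lfloor|I|/p\rfloor$. On each class $e(f-g)$ is constant, and $g(a+px)$ has the irrational leading coefficient $\theta p^d$, whatever $a$ is. Fix $K\geq2$ and let $R=K^{7^d}$. When $|I|$ is large we have $\min_{r\in[R]}\|r\theta p^d\|>R/H$, so by Lemma \ref{weyl} the average over each class has modulus less than $1/K$. Thus the limit is $0$.
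\end{proof}

\section{Reduction to a positivity proposition}\label{red}

\begin{propn}\label{pos}
Let $k\geq1$ and $0<\eps\leq1/2$. There are an integer $M\leq\exp(\eps^{-C})$, with $C=C(k)$, and a probability measure $w$ on $[M]$ such that
\[
\sum_{q=1}^M w(q)\cos(2\pi f(q))\geq-\eps
\]
for every $f\in\R[x]$ of degree at most $k$ with $f(0)=0$.
\end{propn}

In this section $M$ and $w$ are those given by Proposition \ref{pos} with $\eps/3$ in place of $\eps$. Given a nonnegative measure $\sigma$ on $\T^s$ of mass at most $1$, we set
\begin{equation}\label{u}
u(n)=\int_{\T^s}\cos(2\pi P(n)\cdot\alpha)\,d\sigma(\alpha).
\end{equation}
Applying the proposition to $f(x)=P(tx)\cdot\alpha$ and integrating in $\alpha$ gives
\begin{equation}\label{key}
\sum_{q=1}^M w(q)\,u(qt)\geq-\eps/3\qquad\text{for every }t\in\N.
\end{equation}

\subsection{Proof of Theorem \ref{finite}}
Take $\sigma$ from Lemma \ref{count}. Let $b$ be the sum of the absolute values of all the coefficients of $P$, and put $T=\lfloor\eps L/(2bM)\rfloor$. By (\ref{key}), each $t\in[T]$ has a multiple $n=qt$, with $q\in[M]$, for which $u(n)\geq-\eps/3$. Since $n\leq\eps L/(2b)$, we have $n\leq L$ and $|P(n)|\leq bn^k\leq\eps N/2$. Lemma \ref{count} now gives
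\[
\frac{|A\cap(A+P(n))|}{N^s}\geq\left(\frac{|A|}{N^s}\right)^2-\frac\eps3-\frac\eps2,
\]
so $n$ belongs to the set being counted. Each such $n$ arises from at most $M$ values of $t$, and the set also contains $0$. Its size is therefore at least
\[
1+\frac TM\geq\frac{T+1}M\geq\frac{\eps}{2bM^2}\,L.
\]
This is at least $\exp(-\eps^{-C})L$ for a suitable $C=C(P)$.\qed

\subsection{Proof of Theorem \ref{infinite}}
Choose $N_i\to\infty$ with $|A\cap[N_i]^s|/N_i^s\to\delta(A)$, and apply Lemma \ref{count} to the sets $A\cap[N_i]^s$. Along a subsequence, the resulting measures converge weakly to a measure $\sigma$ of mass at most $1$. With $u$ as in (\ref{u}), it follows that
\begin{equation}\label{limit}
\delta(A\cap(A+P(n)))\geq\delta(A)^2+u(n)\qquad\text{for every }n\in\N.
\end{equation}

For $q\in[M]$, Lemma \ref{mean} and dominated convergence show that $\E_{t\in J}\,u(qt)$ tends to one and the same limit $U(q)$ along every sequence of intervals $J\subseteq\N$ with $|J|\to\infty$. The convergence is therefore uniform in the position of $J$. Averaging (\ref{key}) over $t$ gives $\sum_q w(q)U(q)\geq-\eps/3$, so we may fix $q\in[M]$ with $U(q)\geq-\eps/3$.

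Now let $I$ be any sufficiently long interval and $J=\{t\in\N:qt\in I\}$. Then $|J|\geq|I|/(2M)$ and $\E_{t\in J}\,u(qt)\geq-\eps/2$. Let $\rho$ be the proportion of $t\in J$ with $u(qt)>-\eps$. Since $u\leq1$,
\[
-\eps/2\leq\rho-\eps(1-\rho)\leq2\rho-\eps,
\]
and so $\rho\geq\eps/4$. By (\ref{limit}), at least $\eps|I|/(8M)$ elements of $I$ have the required property. This is at least $\exp(-\eps^{-C})|I|$ for a suitable $C=C(k)$.\qed

\begin{Rem}
Theorem \ref{infinite} also holds for upper Banach density. In the proof, use the sets $(A-x_i)\cap[N_i]^s$, with translates $x_i$ along which that density is attained.
\end{Rem}

\section{Proof of Proposition \ref{pos}}\label{proof}

\subsection{A chain of progressions}
Put
\[
K=\lceil9k/\eps\rceil,\qquad R=K^{7^k},\qquad Q=R!,\qquad B=Q^{k+2},\qquad M=B^K.
\]
Then $\log M\leq K(k+2)R^2\leq\eps^{-C}$ for some $C=C(k)$. Define
\[
X_j=\{Q^jm\,:\,m\in[B^{K-j}]\}\qquad(0\leq j\leq K).
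\]
Since $Q\leq B$, we have $[M]=X_0\supseteq X_1\supseteq\dots\supseteq X_K$. We take $w$ to be the average of the uniform probability measures on $X_0,\dots,X_{K-1}$. Apart from the nesting, we use only the following property of the chain.

\begin{lem}\label{drop}
Let $0\leq j<K$, and let $g\in\R[x]$ have leading term $\theta x^d$ with $1\leq d\leq k$. If $|\E_{n\in X_j}e(g(n))|\geq1/K$, then $\|\theta n^d\|\leq1/K$ for every $n\in X_{j+1}$.
\end{lem}

\subsection{Proof of Proposition \ref{pos}}
Write $f(x)=\theta_1x+\dots+\theta_kx^k$. Let $d_j$ be the largest $d\in[k]$ such that $\|\theta_dn^d\|>1/K$ for some $n\in X_j$, with $d_j=0$ if there is no such $d$. The progressions are nested, so
\[
k\geq d_0\geq d_1\geq\dots\geq d_K\geq0.
\]
Hence $d_j=d_{j+1}$ for all but at most $k$ of the indices $0\leq j<K$.

Suppose that $d_j=d_{j+1}=d$, and let $g(x)=\theta_1x+\dots+\theta_dx^d$. If $d=0$, then $g=0$ and $\E_{n\in X_j}e(g(n))=1$. If $d\geq1$, then $\|\theta_dn^d\|>1/K$ for some $n\in X_{j+1}$, so Lemma \ref{drop} gives $|\E_{n\in X_j}e(g(n))|<1/K$. In both cases $\|f(n)-g(n)\|\leq k/K$ on $X_j$, by the definition of $d_j$. Therefore
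\[
\E_{n\in X_j}\cos(2\pi f(n))\geq-\frac{1+2\pi k}{K}.
\]
For the remaining indices we use the trivial lower bound $-1$. Altogether,
\[
\sum_{q=1}^Mw(q)\cos(2\pi f(q))=\frac1K\sum_{j=0}^{K-1}\E_{n\in X_j}\cos(2\pi f(n))\geq-\frac{k+1+2\pi k}{K}\geq-\frac{9k}K\geq-\eps,
\]
as required.\qed

\subsection{Proof of Lemma \ref{drop}}
Fix $n\in X_{j+1}$ and write $n=Qt$, where $t=Q^jm$ and $m\in[B^{K-j-1}]$. The residue classes modulo $t$ cut $X_j$ into $m$ progressions of common difference $t$, each with at least $\lfloor B^{K-j}/m\rfloor\geq B$ terms. On one of them, say $a+t[H]$ with $H\geq B$, the average of $e(g)$ has modulus at least $1/K$.

The polynomial $g(a+tx)$ has leading term $\theta t^dx^d$, so Lemma \ref{weyl} gives $r\in[R]$ with $\|r\theta t^d\|\leq R/B$. Since $r$ divides $Q$,
\[
\|\theta n^d\|=\|Q^d\theta t^d\|\leq\frac{Q^d}{r}\,\|r\theta t^d\|\leq\frac{Q^kR}{B}=\frac R{Q^2}\leq\frac1K.
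\]
This proves the lemma, and completes the proofs of Theorems \ref{finite} and \ref{infinite}.\qed

\begin{Rem}
We have not tried to optimize $C$. For $k\geq2$, however, the exponential in Proposition \ref{pos} cannot be removed. Ruzsa showed that (\ref{vdc}), with $P(n)=n^2$ and nonnegative weights, forces $\log M\gg1/\eps$; see \cite[Section 2]{S}.
\end{Rem}

\end{document}
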